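\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{titlesec}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{PropSub}[subsection]{Proposition}
\newtheorem{LemSub}[subsection]{Lemma}
\newtheorem{CorSub}[subsection]{Corollary}
\newtheorem{ThmSub}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{DefSub}[subsection]{Definition}
\newtheorem{ExaSub}[subsection]{Example}
\newtheorem{RemSub}[subsection]{Remark}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\subs}{\subseteq}
\newcommand{\lt}{\leqslant}
\newcommand{\gt}{\geqslant}

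\begin{document}

\title{\large \textbf{Set-valued integration and the algebras of the Giry monad}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a representation theorem for all Eilenberg-Moore algebras of the Giry monad, on arbitrary measurable spaces. They are the algebras of disjoint convex sets under the \textit{Aumann integral}, the sets being taken in a free algebra of Lucyshyn-Wright's monad of signed measures of bounded support. For standard Borel algebras one can always use Borel sets of compactly supported signed measures on $\RR$. We also prove that no description by scalar integrals is possible: given countably many standard Borel algebras, there is an uncountable standard Borel algebra whose homomorphisms into them are all constant. Neither closed sets nor Banach spaces suffice for the representation.
\end{abstract}

\section{Introduction}

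A system of axioms calls for a representation theorem, which identifies its models with objects that were known beforehand. Groups are groups of permutations, and Boolean algebras are algebras of sets. Lucyshyn-Wright \cite{LW} put forward the view that the axioms of \textit{integration} are those of an algebra for a monad of measures. He constructed a monad $\MM$ of signed measures of bounded support, and showed that Banach spaces with enough Pettis integrals are among its algebras. This leaves the question of which concrete notion of integral such axioms describe.

The question is oldest for the monad $P$ of probability measures on measurable spaces, due to Lawvere and Giry \cite{G}. An algebra of $P$, or \textit{Giry algebra}, is a measurable space $X$ with a map $c:PX \to X$ that assigns barycentres in a measurable and associative way. The examples include bounded closed convex sets in separable Banach spaces, but also $[0,\infty]$, and the unit interval with the essential supremum as its integral. In the last two the cancellation law fails, so they embed in no vector space. The characterization of Giry algebras is listed as unknown in \cite{nL}.

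We show that the axioms describe the integral of \textit{set-valued} maps introduced by Aumann \cite{Au}. For every Giry algebra there are pairwise disjoint convex sets $A_x$, $x \in X$, in a free $\MM$-algebra, such that
\begin{equation}\label{eq:main}
A_{c(\mu)} \;=\; \int A_x \;d\mu \;:=\; \left\{ \int s\;d\mu \;\middle|\; s \text{ bounded and measurable, } s(x) \in A_x \text{ for all } x\right\}
\end{equation}
for every $\mu \in PX$. Conversely, under natural measurability conditions, every such family is a Giry algebra (Theorem \ref{thm:main}). No assumption is made about cancellation, topology or countable generation. The single space $M\RR$ of compactly supported signed measures on the line serves for all standard Borel algebras, with Borel sets $A_x$ (Theorem \ref{thm:borel}). These are representation theorems in the sense of Cayley and Stone; they do not classify the algebras up to isomorphism.

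The substance of \eqref{eq:main} is that it is an equality, so that the operations can be computed from the sets alone. The fibres $c^{-1}(x) \subs PX$ give only the inclusion $\supseteq$. For instance, if $X = [0,1]$ with the usual barycentre, then $\delta_{1/2}$ is not a mixture of measures with barycentres $0$ and $1$. We adjoin all the missing decompositions at once, as new vectors. The difficulty is to show that this forces no new identification in $X$, although the vector space satisfies the cancellation law and $X$ need not. This is done by means of a normal form for measures modulo a kernel. The process is then repeated countably often, and the bornology of \cite{LW} is what allows it to stop there.

One might hope for a description by points rather than sets, such as an embedding of every algebra into a power of $[0,\infty]$ or of some other algebra of scalars. We prove that there is none. No countable family of standard Borel algebras detects all the others (Theorem \ref{thm:nocogen}). The counterexamples are built from the case of equality in Fatou's lemma. They also show that the sets $A_x$ cannot be taken weakly closed, and that no Banach space can take the place of $M\RR$ (\ref{thm:closed}, \ref{thm:banach}).

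Descriptions by points are known for topological and metric variants of the monad. \'Swirszcz \cite{Sw} identified the algebras of the Radon monad with the compact convex sets in locally convex spaces. Keimel \cite{Kei} treated the ordered case, and Fritz and Perrone \cite{FP} showed that the algebras of the Kantorovich monad are the closed convex subsets of Banach spaces. Doberkat \cite{D} studied continuous algebras on Polish spaces through the partition of $PX$ into fibres. In the measurable setting, Crh\'ak \cite{Cr} refuted a proposed equivalence with the category of convex spaces. The more recent description proposed by Sturtz \cite{St} would make the points of every algebra separated by homomorphisms into one algebra on $(-\infty,\infty]$, and Theorem \ref{thm:nocogen} excludes this.

Several of our ideas have antecedents in other subjects. The finitary model for Theorem \ref{thm:main} is Trnkov\'a's representation of commutative semigroups by sets under elementwise addition \cite{Tr}. B\"orger and Kemper \cite{BK} proved that the discrete theory of totally convex spaces has no cogenerator. The iterated limits of \S\ref{sec:fatou} go back to Kat\v{e}tov \cite{Ka}, and the way we use their Borel complexity is in the spirit of Debs and Saint Raymond \cite{DS}. The infinite chains of decompositions in \ref{thm:banach} are suggested by the iteration axiom of Escard\'o and Simpson \cite{ES}.

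\section{The two monads: Probability measures and signed measures}

\begin{DefSub}
For a measurable space $Z$, let $SZ$ be the space of finite signed measures on $Z$, with the sigma-algebra generated by the evaluations $\mu \mapsto \mu(E)$. Let $PZ \subs SZ$ consist of the probability measures. Subsets always carry the trace sigma-algebra, and $f_*\mu$ denotes a direct image. If $k:T \to SZ$ is measurable and bounded in total variation, then $\int k\;d\lambda$ denotes the setwise integral. The \textit{Giry monad} is $P$, with unit $x \mapsto \delta_x$ and multiplication $\kappa(\M) = \int \mu\;d\M$.
\end{DefSub}

\begin{DefSub}
A \textit{Giry algebra} is a measurable space $X$ with a measurable map $c:PX \to X$ such that $c(\delta_x) = x$ and $c(\kappa\M) = c(c_*\M)$ for all $x \in X$ and $\M \in PPX$. The second law is equivalent to the requirement that
\begin{equation}\label{eq:assoc}
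c\left(\int k\;d\lambda\right) = c\big((c \circ k)_*\lambda\big)
\end{equation}
for all measurable $k:T \to PX$ and $\lambda \in PT$. The element $c(\sum_n p_n\delta_{x_n})$ is the \textit{countable convex combination} $\sum_n p_nx_n$.
\end{DefSub}

\begin{RemSub}\label{rem:basic}
In a Giry algebra the map $x \mapsto \delta_x$ is injective, so the measurable sets separate points. By \eqref{eq:assoc}, $c((1-t)\alpha + t\beta)$ depends only on $t$, $c(\alpha)$ and $c(\beta)$.
\end{RemSub}

\begin{DefSub}
We recall the following from \cite{LW}. Let $\Omega$ be a set with a sigma-algebra and a \textit{bornology}, that is, an ideal of subsets, called bounded, which covers $\Omega$. Then $M\Omega \subs S\Omega$ consists of the measures supported by a bounded set. A subset of $M\Omega$ is bounded if it is bounded in total variation and its members are supported by a common bounded set. This construction underlies a monad $\MM$.

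An $\MM$-algebra $V$ is a vector space with a sigma-algebra and a bornology. In it, every measurable $s:T \to V$ with bounded range has an integral $\int s\;d\lambda$ for each $\lambda \in PT$. The map $\lambda \mapsto \int s\;d\lambda$ is measurable and has bounded range, and
\begin{equation}\label{eq:fubini}
\int s \circ f\;d\lambda = \int s\;d(f_*\lambda)\;,\qquad \int\left(\int s\;d\lambda\right)d\M(\lambda) = \int s\;d(\kappa\M)\;.
\end{equation}
Integrals against finitely supported measures are the usual linear combinations. In the free algebra $M\Omega$ the integral is the setwise one. We give $\RR$ its Borel sets and its usual bornology.
\end{DefSub}

\begin{RemSub}
If $Z$ is standard Borel then so are $PZ$ and $SZ$. So is $M\RR$, which is a countable union of weak$^*$ compact metrizable balls. We use three classical results from \cite{Ke}.
\begin{enumerate}
\item (Lusin-Souslin, 15.1.) An injective Borel map between standard Borel spaces has Borel image and is an isomorphism onto it.
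\item (Jankov-von Neumann, 18.1 and 21.10.) A Borel relation between standard Borel spaces with nonempty sections has a universally measurable selector.
\item (22.4.) For each $\eta < \omega_1$, some Borel subset of $2^\NN$ is not of class $\mathbf{\Sigma}^0_\eta$.
\end{enumerate}
\end{RemSub}

\section{Integrals of set-valued maps}

\begin{DefSub}
Let $(A_t)_{t \in T}$ be a family of subsets of an $\MM$-algebra $V$, indexed by a measurable space. A \textit{selection} is a measurable map $s:T \to V$ with bounded range such that $s(t) \in A_t$ for all $t$. For $\lambda \in PT$, the \textit{Aumann integral} $\int A_t\;d\lambda$ is the set of all $\int s\;d\lambda$ with $s$ a selection.
\end{DefSub}

\begin{DefSub}\label{def:rep}
Let $X$ be a measurable space and $c:PX \to X$ any function. An \textit{Aumann representation} of $(X,c)$ in $V$ is a family $(A_x)_{x \in X}$ of distinct subsets of $V$ with the following properties.
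\begin{enumerate}
\item[(A1)] The family has a selection $s_0:X \to V$.
\item[(A2)] $A_{c(f_*\lambda)} = \int A_{f(t)}\;d\lambda$ for all measurable $f:T \to X$ and all $\lambda \in PT$.
\item[(A3)] For each bounded $D \subs V$ there is a bounded $D' \subs V$ such that, for all $\mu \in PX$, every $v \in D \cap A_{c(\mu)}$ equals $\int s\;d\mu$ for some selection $s$ with values in $D'$.
\end{enumerate}
The representation is \textit{strict} if the sets $A_x$ are pairwise disjoint and the map $\pi:\bigcup_x A_x \to X$ with fibres $A_x$ is measurable on each bounded subset of its domain.
\end{DefSub}

\begin{RemSub}
Each $A_x$ is convex, by (A2) with $f$ constant on a two-point space. Condition (A3) says that (A2) respects the bornology. A strict representation determines the sigma-algebra of $X$ as well as $c$: a set $E \subs X$ is measurable iff $\pi^{-1}(E)$ is relatively measurable in each bounded subset of $\bigcup_x A_x$. For the `if' direction, compose with $s_0$.
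\end{RemSub}

\begin{ExaSub}
Let $X = \{0,\top\}$, with $c(\mu) = \top$ iff $\mu(\{\top\}) > 0$. The sets $A_0 = [0,1]$ and $A_\top = (0,1)$ form an Aumann representation in $\RR$ which is not strict.
\end{ExaSub}

\begin{PropSub}\label{thm:converse}
Let $(A_x)$ be an Aumann representation of $(X,c)$ in $V$. Then $(X,c)$ is a Giry algebra in each of the following cases:
\begin{enumerate}
\item the representation is strict;
\item $X$ is standard Borel, $c$ is Borel, $V = M\RR$, and the \emph{graph} $A = \{(x,v) \mid v \in A_x\}$ is Borel.
\end{enumerate}
\end{PropSub}
\begin{proof}
In case (1) we have $c(\mu) = \pi(\int s_0\;d\mu)$, so $c$ is measurable in both cases. Taking $T$ to be a point in (A2) gives $A_{c(\delta_x)} = A_x$, hence $c(\delta_x) = x$.

Let $\M \in PPX$ and $v \in A_{c(\kappa\M)}$, say $v = \int s\;d(\kappa\M)$ with $s$ a selection. By (A2), $\mu \mapsto \int s\;d\mu$ is a selection of $(A_{c(\mu)})_{\mu \in PX}$. Its integral against $\M$ is $v$, by \eqref{eq:fubini}. Therefore
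$$\emptyset \neq A_{c(\kappa\M)} \subs A_{c(c_*\M)}\;.$$
In case (1), disjointness now gives $c(\kappa\M) = c(c_*\M)$.

In case (2) we prove the reverse inclusion. Let $v = \int u\;d\M$, where $u$ is a selection of $(A_{c(\mu)})_\mu$. Apply (A3) to the range of $u$, enlarge $D'$ to a bounded Borel set, and put $T = A \cap (X \times D')$, with projections $f:T \to X$ and $s:T \to V$. The relation
$$\left\{(\mu,\theta) \in PX \times PT \;\middle|\; f_*\theta = \mu,\ \int s\;d\theta = u(\mu)\right\}$$
is Borel, and has nonempty sections by (A3). Choose a universally measurable selector $\mu \mapsto \theta_\mu$ and put $\lambda = \int \theta_\mu\;d\M$. Then $f_*\lambda = \kappa\M$ and $\int s\;d\lambda = v$, so $v \in A_{c(\kappa\M)}$ by (A2).
\end{proof}

\section{A basic lemma on kernels}

\begin{DefSub}
Let $R$ and $X$ be measurable spaces and $r \mapsto \mu_r$ a measurable map $R \to PX$. For $\sigma \in SR$, put
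$$\widehat\sigma = \int \delta_r \otimes \mu_r\;d\sigma(r) \;\in\; S(R \times X)\;.$$
We write $m_R$ and $m_X$ for the marginals of $m \in S(R \times X)$. Thus $(\widehat\sigma)_R = \sigma$ and $(\widehat\sigma)_X = \int \mu_r\;d\sigma$.
\end{DefSub}

\begin{LemSub}\label{thm:least}
Suppose that the sigma-algebras of $R$ and $X$ are countably generated. Let $\Delta$ be the set of measures $\tau = m - \widehat{m_R}$ with $0 \lt m \in S(R \times X)$. For each $\tau \in \Delta$ there is a least $\sigma \in SR$ with $\tau + \widehat\sigma \gt 0$. Denoting it by $\nu(\tau)$, we have $\nu(\tau) \gt 0$, and $\nu:\Delta \to SR$ is measurable.
\end{LemSub}
\begin{proof}
Let $\E$ and $\F$ be countable algebras generating the sigma-algebras of $X$ and $R$. For $E \in \E$ and $k \gt 1$, put $R_{E,k} = \{r \mid \mu_r(E) \gt 1/k\}$ and define $\nu_{E,k} \in SR$ by
$$\nu_{E,k}(F) = -\int_{(F \cap R_{E,k}) \times E} \mu_r(E)^{-1}\;d\tau(r,x)\;.$$
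Note that $\tau_R = 0$, so $\nu_{X,1} = 0$. Suppose that $m := \tau + \widehat\sigma \gt 0$; at least one such $\sigma$ exists. Then $\sigma = m_R \gt 0$, and
$$\nu_{E,k}(F) = \sigma(F \cap R_{E,k}) - \int_{(F \cap R_{E,k}) \times E} \mu_r(E)^{-1}\;dm \;\lt\; \sigma(F)\;.$$
Hence the countable family $(\nu_{E,k})$ has a supremum $\nu$ in the lattice $SR$, and $0 \lt \nu \lt \sigma$ for every such $\sigma$.

We claim that $\tau + \widehat\nu \gt 0$. Fix $E \in \E$. If $F \subs R_{E,k}$ is measurable, then
$$\widehat\nu(F \times E) = \int_F \mu_r(E)\;d\nu \;\gt\; \int_F \mu_r(E)\;d\nu_{E,k} = -\tau(F \times E)\;.$$
If instead $\mu_r(E) = 0$ on $F$, then $(\tau + \widehat\nu)(F \times E) = m(F \times E) \gt 0$. Letting $k \to \infty$, we find that $\tau + \widehat\nu$ is nonnegative on all measurable rectangles $F \times E$ with $E \in \E$. The claim follows by the Monotone Class Theorem.

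Finally, for $F \in \F$ we have
$$\nu(F) = \sup \sum_{i=1}^n \nu_{E_i,k_i}(F_i)\;,$$
the supremum being over all finite partitions of $F$ into sets $F_i \in \F$ and all choices of $E_i$ and $k_i$. Indeed, this holds with arbitrary measurable partitions, and for finitely many given measures these can be approximated by partitions in $\F$. The supremum is countable and each term is a measurable function of $\tau$. So $\nu(F)$ is measurable in $\tau$ for $F \in \F$, and hence for every measurable $F$.
\end{proof}

\section{The extension step: Adjoining decompositions}

Throughout this section, $(X,c)$ is a Giry algebra.

\begin{DefSub}
A \textit{cover} of $X$ consists of a measurable space $\Omega$, a set $C \subs S\Omega$ bounded in total variation, and a measurable map $\pi:C \to X$, such that for every $\Q \in PC$,
\begin{equation}\label{eq:cover}
\int v\;d\Q \in C \qquad\text{and}\qquad \pi\left(\int v\;d\Q\right) = c(\pi_*\Q)\;.
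\end{equation}
For example, $(X,PX,c)$ is a cover.
\end{DefSub}

\begin{PropSub}\label{thm:step}
For every cover $(\Omega,C,\pi)$ there is a cover $(\Omega',C',\pi')$, with $\Omega'$ a disjoint union $\Omega \sqcup Z$, such that:
\begin{enumerate}
\item $C' \cap S\Omega = C$, and $\pi'$ extends $\pi$;
\item whenever $a \in C$ and $\mu \in PX$ satisfy $\pi(a) = c(\mu)$, there is a measurable $s:X \to C'$ with $\pi' \circ s = \id_X$ and $\int s\;d\mu = a$;
\item if $X$ and $\Omega$ are standard Borel and $C$ is Borel, then $Z$ is standard Borel and $C'$ is Borel.
\end{enumerate}
\end{PropSub}
\begin{proof}
\textbf{(i) The construction.} Let
$$R = \{(a,\mu) \in C \times PX \mid \pi(a) = c(\mu)\}\;,\qquad Z = R \times X\;,$$
and write $r = (a_r,\mu_r)$ for $r \in R$. We identify $S\Omega'$ with $S\Omega \oplus SZ$. Define a bounded measurable map $e:Z \to S\Omega'$ and a linear map $\Phi:SZ \to S\Omega'$ by
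$$e(r,x) = a_r + \delta_r \otimes (\delta_x - \mu_r)\;,\qquad \Phi(m) = \int e\;dm = \int a_r\;dm_R + \big(m - \widehat{m_R}\big)\;.$$
Put $C' = \Phi(PZ)$. Let $j:C \to Z$ be given by $j(a) = ((a,\delta_{\pi(a)}),\pi(a))$. Then
\begin{equation}\label{eq:Phi}
\Phi(\delta_{j(a)}) = a\;,\qquad \Phi(\widehat\sigma) = \int a_r\;d\sigma \quad (\sigma \in SR)\;.
\end{equation}
We wish to define
\begin{equation}\label{eq:label}
\pi'(\Phi(m)) = c(m_X)\qquad (m \in PZ)\;.
\end{equation}
Suppose for the moment that this is well defined and gives a cover. The $S\Omega$-component of each element of $C'$ lies in $C$, by \eqref{eq:cover}, and together with \eqref{eq:Phi} this yields (1). For (2), take $s(x) = e((a,\mu),x)$.

\paragraph*{(ii) Frames.} Call a pair $\w = (\E,\G)$ of countable algebras of measurable subsets of $X$ and of $\Omega$ a \textit{frame} if, for each $E \in \E$,
\begin{itemize}
\item $c^{-1}(E)$ lies in the sigma-algebra on $PX$ generated by the evaluations at members of $\E$, and
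\item $\pi^{-1}(E)$ lies in the sigma-algebra on $C$ generated by the evaluations at members of $\G$.
\end{itemize}
Each measurable set of measures involves only countably many evaluations. So, by closing off in countably many steps, any countably many measurable subsets of $X$ and $\Omega$ belong to a frame. In particular, any countably many frames are contained in one.

A frame generates sigma-algebras on $X$ and $\Omega$. By forming products, traces, disjoint unions and evaluations, these induce countably generated sigma-algebras on $PX$, $C$, $R$, $Z$, $PZ$ and $C'$. We call them the $\w$-sigma-algebras. Every measurable subset of one of these spaces is $\w$-measurable for some $\w$. The maps $c$, $\pi$, $j$, $\Phi$, $r \mapsto a_r$, $r \mapsto \mu_r$ and $m \mapsto m_X$ are measurable when domain and codomain both carry their $\w$-sigma-algebras. We write $p \equiv q$ if no $\w$-measurable set separates $p$ from $q$, and $m|_\w$ for the restriction of a measure to the $\w$-measurable sets.

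\paragraph*{(iii) Normal forms.} Fix a frame $\w$. Let $v \in C'$, with components $b \in S\Omega$ and $\tau \in SZ$. Apply \ref{thm:least} to $\tau|_\w$, using the $\w$-sigma-algebras of $R$ and $X$. We obtain a measure $\nu = \nu_\w(v)$, and we put $t = t_\w(v) = 1 - \nu(R)$. Both depend $\w$-measurably on $v$.

Now let $m \in PZ$ be any measure with $\Phi(m) = v$. By minimality, $0 \lt \nu \lt m_R|_\w$. By the Radon-Nikod\'ym Theorem there is a measure $\sigma$ on the full sigma-algebra of $R$ with
$$0 \lt \sigma \lt m_R\;,\qquad \sigma|_\w = m_R|_\w - \nu\;,$$
and its mass is $t$. The measure $\tau|_\w + \widehat\nu = (m - \widehat\sigma)|_\w$ lies between $0$ and $m|_\w$. So it is likewise the restriction of a nonnegative measure $\rho$ on $Z$, of mass $1-t$, and we have $m \equiv \rho + \widehat\sigma$. Put
$$a = t^{-1}\int a_r\;d\sigma \in C\;,\qquad m^\circ = \rho + t\,\delta_{j(a)} \in PZ\;.$$
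If $t = 0$, we put $m^\circ = \rho$ and omit the terms involving $a$ below. We make three observations.

First, for $G \in \G$ we have
\begin{equation}\label{eq:normal}
\rho|_\w = \tau|_\w + \widehat\nu\;,\qquad a(G) = t^{-1}\left(b(G) - \int a_r(G)\;d\nu\right)\;.
\end{equation}
Hence $m^\circ|_\w$ depends only on $v$, and does so $\w$-measurably. Secondly, by \eqref{eq:Phi},
$$\Phi(m^\circ) = \Phi(\rho + \widehat\sigma) \equiv v\;.$$
Thirdly, since $c(\mu_r) = \pi(a_r)$ for every $r \in R$, equations \eqref{eq:assoc} and \eqref{eq:cover} give
$$c\left(t^{-1}\int \mu_r\;d\sigma\right) = \pi(a)\;.$$
By \ref{rem:basic} it follows that
$$c(m^\circ_X) = c\big(\rho_X + t\,\delta_{\pi(a)}\big) = c\left(\rho_X + \int \mu_r\;d\sigma\right) \equiv c(m_X)\;.$$

Choose one such $m^\circ$ for each $v$ and call it $\Psi_\w(v)$. We have shown that $\Psi_\w:C' \to PZ$ is measurable for the $\w$-sigma-algebras, and that
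\begin{equation}\label{eq:Psi}
\Phi(\Psi_\w(v)) \equiv v\;,\qquad c\big(\Psi_\w(v)_X\big) \equiv c(m_X) \quad\text{for every $m \in PZ$ with $\Phi(m) = v$}\;.
\end{equation}
This holds for all frames, and the measurable subsets of $X$ separate points. So \eqref{eq:label} is well defined. Moreover, for $E \in \E$ the set $(\pi')^{-1}(E) = \{v \mid c(\Psi_\w(v)_X) \in E\}$ is measurable. Thus $\pi'$ is measurable.

\paragraph*{(iv) Lifting measures.} Let $\Q \in PC'$. We show that $\Q = \Phi_*\M$ for some $\M \in PPZ$. If $\w \subs \w'$, then $\nu_{\w'}(v)|_\w \gt \nu_\w(v)$ by minimality, and so $t_{\w'} \lt t_\w$. At any $v$ where $t_{\w'}(v) = t_\w(v)$, the two measures have the same mass and hence agree on the $\w$-measurable sets. By \eqref{eq:normal}, no $\w$-measurable set then separates $\Psi_{\w'}(v)$ from $\Psi_\w(v)$.

Since any countably many frames are contained in one, $\int t_\w\;d\Q$ attains its infimum at some frame $\w_0$. For $\w_0 \subs \w \subs \w'$ we then have $t_{\w'} = t_\w$ almost everywhere. Hence the formula
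$$\M(H) = \Q\big(\Psi_\w^{-1}(H)\big)\;,\qquad\text{where $\w \supseteq \w_0$ and $H \subs PZ$ is $\w$-measurable,}$$
does not depend on $\w$. It defines $\M$ on all measurable sets. It is countably additive, because any countably many measurable sets are $\w$-measurable for one $\w$. By \eqref{eq:Psi}, $\Phi_*\M = \Q$.

Now $\int v\;d\Q = \int \Phi(m)\;d\M = \Phi(\kappa\M)$ lies in $C'$. By \eqref{eq:label} and \eqref{eq:assoc},
$$\pi'\left(\int v\;d\Q\right) = c\left(\int m_X\;d\M\right) = c\big((\pi' \circ \Phi)_*\M\big) = c(\pi'_*\Q)\;.$$
So $(\Omega',C',\pi')$ is a cover.

\paragraph*{(v) The Borel case.} Under the hypotheses of (3), $R$ is a Borel subset of $C \times PX$, so $Z$ is standard Borel. One frame $\w$ generates all the sigma-algebras, and then $\Psi_\w$ is a measurable section of $\Phi:PZ \to C'$. The set $\{m \in PZ \mid \Psi_\w(\Phi(m)) = m\}$ is Borel, and $\Phi$ maps it injectively onto $C'$. By the Lusin-Souslin Theorem, $C'$ is Borel.
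\end{proof}

\section{The representation theorem}

\begin{ThmSub}\label{thm:main}
For a measurable space $X$ and a function $c:PX \to X$, the following are equivalent:
\begin{enumerate}
\item $(X,c)$ is a Giry algebra;
\item $(X,c)$ has a strict Aumann representation in a free $\MM$-algebra $M\Omega$;
\item $(X,c)$ has a strict Aumann representation in some $\MM$-algebra.
\end{enumerate}
\end{ThmSub}
\begin{proof}
The implication $(2) \Rightarrow (3)$ is trivial, and $(3) \Rightarrow (1)$ is \ref{thm:converse}. Assume (1). Starting from $(\Omega_0,C_0,\pi_0) = (X,PX,c)$, apply \ref{thm:step} repeatedly to obtain covers $(\Omega_n,C_n,\pi_n)$. Let $\Omega = \bigcup_n \Omega_n$. Declare a subset of $\Omega$ measurable if its trace on each $\Omega_n$ is measurable, and bounded if it lies in some $\Omega_n$. Then $M\Omega = \bigcup_n S\Omega_n$, and each $C_n$ is bounded in $M\Omega$.

Put $C = \bigcup_n C_n$. The maps $\pi_n$ have a common extension $\pi:C \to X$, and we define $A_x = \pi^{-1}(x)$. By \ref{thm:step}~(1) we have $C \cap S\Omega_n = C_n$. Hence \textit{every bounded subset of $C$ lies in some $C_n$}. In particular $\pi$ is measurable on bounded sets.

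The map $x \mapsto \delta_x \in C_0$ is a selection. So (A1) holds, and the disjoint sets $A_x$ are nonempty and therefore distinct. If $D$ is bounded, then $D \cap C \subs C_n$ for some $n$, and (A3) holds with $D' = C_{n+1}$ by \ref{thm:step}~(2).

Let $f:T \to X$ be measurable and $\lambda \in PT$. The inclusion $A_{c(f_*\lambda)} \subs \int A_{f(t)}\;d\lambda$ follows from (A3) by composing a selection with $f$. Conversely, a selection $s$ of $(A_{f(t)})$ takes its values in some $C_n$, and $\pi_n \circ s = f$. Applying \eqref{eq:cover} to $s_*\lambda$ gives $\int s\;d\lambda \in A_{c(f_*\lambda)}$. This proves (A2).
\end{proof}

\begin{ThmSub}\label{thm:borel}
For a standard Borel space $X$ and a function $c:PX \to X$, the following are equivalent:
\begin{enumerate}
\item $(X,c)$ is a Giry algebra;
\item $(X,c)$ has an Aumann representation in $M\RR$ by pairwise disjoint sets, with Borel graph;
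\item $c$ is Borel, and $(X,c)$ has an Aumann representation in $M\RR$ with Borel graph.
\end{enumerate}
\end{ThmSub}
\begin{proof}
Assume (1). By \ref{thm:step}~(3), in the preceding proof each $\Omega_n$ is standard Borel and each $C_n$ is Borel. Identify $\Omega_0$ with a Borel subset of $[0,1)$, and $\Omega_n \setminus \Omega_{n-1}$ with a Borel subset of $[n,n+1)$. Then $M\Omega$ becomes a Borel subspace of $M\RR$, with the induced bornology and integral. The graph of the representation is the union of the graphs of the Borel maps $\pi_n$. This gives (2) and (3).

Under (2), the projection of the graph to $M\RR$ is injective. By the Lusin-Souslin Theorem $\pi$ is Borel, so the representation is strict. Thus each of (2) and (3) implies (1), by \ref{thm:converse}.
\end{proof}

\section{Algebras defined by equality in Fatou's lemma}\label{sec:fatou}

\begin{DefSub}
The \textit{lower limits} are the functions $L:[0,\infty]^I \to [0,\infty]$, with $I$ a nonempty countable set, generated by two rules.
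\begin{enumerate}
\item If $I$ has one point, evaluation at that point is a lower limit.
\item If $I$ is the disjoint union of \textit{blocks} $I_0,I_1,\dots$ carrying lower limits $L_0,L_1,\dots$, then $L(u) = \liminf_k L_k(u|_{I_k})$ is a lower limit.
\end{enumerate}
We call $L$ \textit{proper} if it is given by the second rule.
\end{DefSub}

\begin{RemSub}
By induction, every lower limit $L$ is Borel and fixes constants. It satisfies $L(\alpha u + \beta) = \alpha L(u) + \beta$ whenever $\alpha > 0$, $\beta \in \RR$ and $\alpha u + \beta \gt 0$. By induction and Fatou's lemma,
\begin{equation}\label{eq:fatou}
\int L(u_t)\;d\lambda \;\lt\; L\left(\int u_t\;d\lambda\right)
\end{equation}
for every measurable family $(u_t)$, the integral on the right being coordinatewise. If $L$ is proper, then $L(u)$ is unchanged when $u$ is altered on finitely many blocks.
\end{RemSub}

\begin{DefSub}
For a lower limit $L$, let
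$$U = \{u \in [0,\infty]^I \mid \inf u > 0,\ L(u) < \infty\}\;,\qquad X_L = U \sqcup \{\top\}\;.$$
If $\mu \in PX_L$ is concentrated on $U$, let $\overline\mu$ be its coordinatewise mean; note that $\inf\overline\mu > 0$. Call $\mu$ \textit{exact} if $\mu(U) = 1$ and $\int L\;d\mu = L(\overline\mu) < \infty$. Put $c(\mu) = \overline\mu$ if $\mu$ is exact, and $c(\mu) = \top$ otherwise.
\end{DefSub}

\begin{PropSub}
$(X_L,c)$ is an uncountable standard Borel Giry algebra. Every convex combination giving positive weight to $\top$ equals $\top$.
\end{PropSub}
\begin{proof}
The set $U$ and the map $c$ are Borel, and the unit law and the last assertion are clear. Let $\M \in PPX_L$ and $m = \kappa\M$. If $m(U) < 1$, then $c(\mu) = \top$ on a set of positive $\M$-measure, so $c(m) = \top = c(c_*\M)$. Otherwise $\mu(U) = 1$ for almost every $\mu$, and two applications of \eqref{eq:fatou} give
$$\int L\;dm = \int\left(\int L\;d\mu\right)d\M \;\lt\; \int L(\overline\mu)\;d\M \;\lt\; L(\overline m)\;.$$
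So $m$ is exact iff both inequalities are equalities between finite numbers. This happens iff almost every $\mu$ is exact and $c_*\M$ is exact, and the second of these conditions implies the first. Hence $c(m)$ and $c(c_*\M)$ are both $\overline m$ or both $\top$.
\end{proof}

\begin{LemSub}\label{thm:code}
For every Borel set $B \subs 2^\NN$ there are a proper lower limit $L$ and a continuous map $h:2^\NN \to \{0,1\}^I$ such that, for all $t \in 2^\NN$,
$$L(h(t)) = 1_B(t)\;,\qquad L(1 - h(t)) = 1 - 1_B(t)\;.$$
\end{LemSub}
\begin{proof}
Consider the sets $B$ for which $L$ and $h$ exist, with $L$ not necessarily proper. They include the clopen sets, by the first rule. They are closed under pointwise limits of characteristic functions, by the second. By the Monotone Class Theorem they include all Borel sets. Applying the second rule to a constant sequence makes $L$ proper.
\end{proof}

\section{Scalars, closed sets, and Banach spaces}

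\begin{ThmSub}\label{thm:nocogen}
Let $Y_0,Y_1,\dots$ be Giry algebras, in each of which countably many measurable sets separate points. Then there is a proper lower limit $L$ such that every map $X_L \to Y_k$ that preserves countable convex combinations is constant. In particular, the category of standard Borel Giry algebras has no countable cogenerating family.
\end{ThmSub}
\begin{proof}
\textbf{(i).} Let $Y$ be one of the $Y_k$. Its diagonal is measurable, and hence so is
$$\Gamma = \left\{((y_n),y) \in Y^\NN \times Y \;\middle|\; \sum_{n \gt 0} 2^{-n-1}y_n = y\right\}\;.$$
Call a map $2^\NN \to Y^\NN \times Y$ \textit{elementary} if each of its coordinates is locally constant. Consider the subsets of $Y^\NN \times Y$ whose inverse images under all elementary maps lie in one class $\mathbf{\Sigma}^0_\eta$, with $\eta < \omega_1$ depending on the subset. They form a sigma-algebra containing every set that depends on a single coordinate. So $\Gamma$ is among them.

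Choose $\eta$ that serves for all the $Y_k$, and a Borel set $B \subs 2^\NN$ not of class $\mathbf{\Sigma}^0_\eta$. Take $L$ and $h$ as in \ref{thm:code}. Enumerate $I$ by $\NN$, and let $e_n$ be the characteristic function of its $n$-th point.

\paragraph*{(ii).} Let $\varphi:X_L \to Y$ preserve countable convex combinations, and fix a real number $r > 0$. For $t \in 2^\NN$ put
$$u_n(t) = r\big(1 + 2^{n+1}h(t)_n\,e_n\big) \in U\;,\qquad z(t) = \sum_{n \gt 0} 2^{-n-1}u_n(t) \in X_L\;.$$
Each $u_n(t)$ has lower limit $r$. Their coordinatewise mean is $r(1 + h(t))$, which has lower limit $r(1 + 1_B(t))$. Thus $z(t) = \top$ for $t \in B$, and $z(t) = r(1 + h(t))$ for $t \notin B$.

The set $B' = \{t \mid \varphi(z(t)) = \varphi(\top)\}$ is the inverse image of $\Gamma$ under the elementary map $t \mapsto \big((\varphi(u_n(t)))_n,\varphi(\top)\big)$. So it is of class $\mathbf{\Sigma}^0_\eta$. As it contains $B$, there is some $t \in B' \setminus B$.

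For this $t$, the elements $z(t)$ and $z' = r(2 - h(t))$ have lower limits $r$ and $2r$. Their midpoint in $X_L$ is therefore the constant $3r/2$. Consequently
$$\varphi(3r/2) = \tfrac12\varphi(\top) + \tfrac12\varphi(z') = \varphi\big(\tfrac12\top + \tfrac12 z'\big) = \varphi(\top)\;.$$

\paragraph*{(iii).} Since $r$ was arbitrary, $\varphi$ sends every positive constant to $\varphi(\top)$. Any $u \in U$ is the midpoint in $X_L$ of $\varepsilon$ and $2u - \varepsilon$, where $0 < \varepsilon < \inf u$. The same computation gives $\varphi(u) = \varphi(\top)$.
\end{proof}

\begin{CorSub}\label{thm:closed}
There is an uncountable standard Borel Giry algebra such that, in any Aumann representation of it in an $\MM$-algebra $V$, all the sets $A_x$ have the same closure in the weak topology induced by the $\MM$-homomorphisms $V \to \RR$.
\end{CorSub}
\begin{proof}
Apply \ref{thm:nocogen} to $[0,\infty]$ with the Lebesgue integral. Let $g:V \to \RR$ be an $\MM$-homomorphism, choose $K$ with $|g \circ s_0| \lt K$, and put $H(x) = \sup g(A_x) \gt -K$. If $x = \sum_n p_nx_n$ with all $p_n > 0$, then $H(x) \lt \sum_n p_nH(x_n)$ by (A2). Altering finitely many values of the selection $n \mapsto s_0(x_n)$ gives
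$$H(x) \;\gt\; \sum_{n \lt N} p_nH(x_n) - K\sum_{n > N} p_n$$
for every $N$. So $H + K$ preserves countable convex combinations, and is constant. The convex sets $A_x$ thus have the same support function, and hence the same weak closure.
\end{proof}

\begin{ThmSub}\label{thm:banach}
Let $L$ be proper, and let $V$ be an $\MM$-algebra which is a Banach space with its norm bornology, such as a Banach space with enough Pettis integrals. Then $X_L$ has no Aumann representation in $V$, strict or otherwise.
\end{ThmSub}
\begin{proof}
Suppose that $(A_x)$ is one. Given a sequence $1 = \theta_0 > \theta_1 > \cdots$ tending to $0$, put $\varepsilon_n = \theta_{n+1}/\theta_n$ and $q_n = \theta_n - \theta_{n+1}$. Write $x \preceq y$ if for every such sequence there are $a_n,l_n \in X_L$ with
$$a_0 = x\;,\qquad a_n = (1 - \varepsilon_n)l_n + \varepsilon_na_{n+1}\;,\qquad \sum_{n \gt 0} q_nl_n = y\;.$$

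\textbf{(i).} We show that $x \preceq y$ implies $A_x \subs A_y$. Let $v \in A_x$. Choose radii $1 \lt K_0 \lt K_1 \lt \cdots$ with $\|v\| \lt K_0$, such that (A3) holds for the balls $D$ and $D'$ of radii $K_n$ and $K_{n+1}$. Choose $(\theta_n)$ with $\theta_n \lt 2^{-n}/K_{n+1}$ for $n \gt 1$, and take $a_n$ and $l_n$ as above. Starting from $v_0 = v$, condition (A3) gives
$$v_n = (1 - \varepsilon_n)w_n + \varepsilon_nv_{n+1}\;,\qquad w_n \in A_{l_n},\quad v_{n+1} \in A_{a_{n+1}},\quad \|w_n\|,\|v_{n+1}\| \lt K_{n+1}\;.$$
Since $\theta_n\|v_n\| \to 0$, we have $v = \sum_{n \gt 0} q_nw_n$ in norm. For $n \gt 1$ put $\gamma_n = 2^nq_n \lt 1/K_{n+1}$ and
$$w_n' = (1 - \gamma_n)w_0 + \gamma_nw_n\;,\qquad l_n' = (1 - \gamma_n)l_0 + \gamma_nl_n\;.$$
Then $w_n' \in A_{l_n'}$ and $\|w_n'\| \lt K_1 + 1$, so $(w_n')$ is a selection. The structure map of $V$ is bounded and linear, so the integral of this selection against $\sum_{n \gt 1} 2^{-n}\delta_n$ is the norm sum $\sum_{n \gt 1} 2^{-n}w_n' = v$. By \eqref{eq:assoc}, $\sum_{n \gt 1} 2^{-n}l_n' = y$. Hence $v \in A_y$, by (A2).

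\paragraph*{(ii).} Let $x \in U$ be the constant $2$. Taking $a_n = \top$ and $l_n = x$ shows that $\top \preceq x$. For the converse, let $I_k$ be the blocks of $L$ and put
$$a_n = 1 + \theta_n^{-1}\sum_{k \gt n} 1_{I_k}\;,\qquad l_n = 1 + q_n^{-1}1_{I_n}\;.$$
Then $a_0 = x$, $L(a_n) = 1 + \theta_n^{-1}$ and $L(l_n) = 1$. So the identity $a_n = (1 - \varepsilon_n)l_n + \varepsilon_na_{n+1}$, which holds coordinatewise, also holds in $X_L$. The measure $\sum_n q_n\delta_{l_n}$ has coordinatewise mean $2$, whereas the integral of $L$ against it is $1$. It is therefore not exact, and $\sum_n q_nl_n = \top$.

Thus $x \preceq \top \preceq x$. By (i), $A_x = A_\top$, contradicting the distinctness of the sets.
\end{proof}

\end{document}
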